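\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\DeclareMathOperator{\width}{width}

\title[Tight bounds for coloring overlap graphs]{Tight double-logarithmic bounds\\for coloring overlap graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krawczyk and Walczak proved that rectangle overlap graphs with $n$ vertices and clique number $\omega$ have chromatic number $O_\omega((\log\log n)^{\omega-1})$, and they conjectured that the exponent can be reduced to $1$.
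We prove this with polynomial dependence on the clique number: the chromatic number is at most $\omega^{O(1)}\log\log n$.
The order of growth in $n$ is optimal for every $\omega\geq 2$.

The result follows from a general theorem on overlap graphs of set families that satisfy a degeneracy condition.
It bounds the chromatic number by $O(\log\log n)$ times the largest chromatic number of a vertex neighborhood.
The same theorem gives tight bounds for overlap graphs of subtrees and of pseudo-discs with bounded clique number.

We also show that $K_4$-free rectangle overlap graphs cannot be partitioned into a bounded number of triangle-free graphs, which answers another question of Krawczyk and Walczak.
\end{abstract}

\maketitle

\section{Introduction}

Many classes of geometrically represented graphs contain triangle-free graphs with arbitrarily large chromatic number.
For such a class, one asks how fast the chromatic number can grow with the number of vertices when the clique number is fixed.
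We answer this question for several classes of overlap graphs by a single argument.

Throughout the paper, $\chi$ is the chromatic number, $\omega$ is the clique number, and $n$ is the number of vertices.
We let $\kappa$ be the maximum chromatic number of a subgraph induced on a vertex together with its neighbors.
The \emph{$K_k$-free chromatic number} $\chi_k$ is the least number of colors in a vertex coloring with no monochromatic clique of size $k$.
Logarithms are binary, asymptotic bounds assume $n\geq 4$ and $\omega\geq 2$, and a subscript, as in $O_\omega$, lists the parameters on which the hidden constant may depend.

\subsection*{Geometric overlap graphs}

All families in this paper are finite and consist of distinct non-empty sets.
Two sets \emph{overlap} if they intersect and neither contains the other.
The \emph{overlap graph} of a family has its members as vertices and the overlapping pairs as edges.
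We are mainly interested in families of subtrees of a tree, of axis-parallel rectangles, and of \emph{pseudo-discs}.
The last are closed Jordan regions in the plane any two of whose boundaries are disjoint or cross in exactly two points.

Overlap graphs of intervals have chromatic number bounded in terms of $\omega$ \cite{Gya85}.
Davies and McCarty \cite{DM21} obtained a polynomial bound, and Davies \cite{Dav22} improved it to $O(\omega\log\omega)$.
No such bound holds for rectangles or discs, for which Pawlik et~al.\ \cite{PKK13} constructed triangle-free overlap graphs with $\chi=\Theta(\log\log n)$.
Krawczyk, Pawlik and Walczak \cite{KPW15} proved a matching upper bound for triangle-free rectangle overlap graphs, and Walczak \cite{Wal20} did so for triangle-free intersection graphs of L-shapes.

Larger clique numbers were treated by Krawczyk and Walczak \cite{KW17}.
They proved $\chi=O_\omega((\log\log n)^{\omega-1})$ for rectangle overlap graphs and $\chi=O_\omega((\log\log n)^{\binom{\omega}{2}})$ for subtree overlap graphs, and they constructed subtree overlap graphs with $\chi=\Theta_\omega((\log\log n)^{\omega-1})$.
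They conjectured that the lower bounds give the right order in both classes.
They confirmed this for \emph{clean} families, in which no set lies in the intersection of two overlapping ones.
For clean families of rectangles, they also proved $\chi_3=O_\omega(1)$, and they asked for the same bound without cleanness.

\subsection*{Results}

The \emph{width} of a family is the maximum size of an antichain in it with respect to inclusion.
For a family $\calA$ and a set $v$, let $\calA[v]$ consist of the members of $\calA$ that intersect $v$.
We call a family \emph{$d$-narrow} if each of its non-empty subfamilies $\calA$ has a member $v$ with $\width(\calA[v])\leq d$.
This is a variant, for the inclusion order, of the inductive independence number of the intersection graph (see \cite{YB12}).
Our main result involves no geometry.

\begin{theorem}
\label{thm:main}
The overlap graph of a\/ $d$-narrow family satisfies\/ $\chi=O(d^4\kappa\log\log n)$.
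\end{theorem}

It has the following consequences.

\begin{theorem}
\label{thm:rectangle}
Rectangle overlap graphs satisfy\/ $\chi=O(\omega^{12}\log\omega\cdot\log\log n)$.
\end{theorem}

\begin{theorem}
\label{thm:subtree}
Subtree overlap graphs satisfy\/ $\chi=O(\omega^4\kappa\log\log n)$.
In particular, they satisfy\/ $\chi=O_\omega((\log\log n)^{\omega-1})$.
\end{theorem}

\begin{theorem}
\label{thm:disc}
Overlap graphs of pseudo-discs satisfy\/ $\chi=O_\omega(\log\log n)$.
\end{theorem}

For every fixed $\omega\geq 2$, these bounds are tight up to a constant factor.
For Theorems \ref{thm:rectangle} and \ref{thm:disc}, this follows from \cite{PKK13}.
The subtree overlap graphs constructed in \cite{KW17} have $\kappa=O_\omega((\log\log n)^{\omega-2})$, by Theorem \ref{thm:subtree} applied to the neighborhoods.
They therefore satisfy $\chi=\Omega_\omega(\kappa\log\log n)$, which matches Theorems \ref{thm:main} and \ref{thm:subtree}.

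Thus cleanness can be dropped from the bounds of \cite{KW17} on the chromatic number.
It cannot be dropped from the bound on $\chi_3$.

\begin{theorem}
\label{thm:free}
For every\/ $k\geq 2$, there are arbitrarily large rectangle overlap graphs with\/ $\omega=k$ and\/ $\chi_k=\Omega_k((\log\log n)^{1/(k-1)})$.
\end{theorem}

\subsection*{Methods}

In \cite{KPW15,KW17}, the graph is viewed as the tree of scenarios of an on-line game.
One logarithm comes from the heavy-light decomposition \cite{ST83} of that tree and the other from First-fit.
The exponent is lost in the reduction to clean families.

We keep the two-step plan but use neither the tree nor that reduction.
In Section \ref{sec:layers}, we split a narrow family into $O(\log n)$ layers by repeatedly halving its width.
In Section \ref{sec:coloring}, we group the layers into epochs, starting with a single epoch and halving the length of the epochs $O(\log\log n)$ times.
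After each halving, we discard a subfamily with chromatic number $O(d^4\kappa)$ so that every connected piece of an epoch is adjacent to only $O(d)$ earlier pieces.
Restoring an invariant of this kind by removing easily colorable separators is also the principle of the pillar method of Davies and McCarty \cite{DM21}.

Section \ref{sec:geometry} contains the geometric applications.
Theorem \ref{thm:free} is proved in Section \ref{sec:construction}, by iterating the strategy for on-line coloring of forests \cite{Bea76} in its interval form \cite{PKK13}.

\subsection*{Problems}

The statement we would most like to have is that all intersection graphs of curves in the plane satisfy $\chi=O_\omega(\kappa\log\log n)$.
It would give tight bounds for string graphs and for segment intersection graphs with bounded clique number.
We have not been able to prove or disprove it.
Our argument uses the fact that the neighbors of a set separate the sets inside it from those outside, and we know no substitute for this in the case of open curves.
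We also leave open the optimal dependence on $\omega$ in Theorem \ref{thm:rectangle} and, for $k\geq 3$, the optimal exponent in Theorem \ref{thm:free}.

\section{Narrow families and their layers}
\label{sec:layers}

In this section and the next, $\calF$ is a $d$-narrow family of $n$ sets.
For $\calA\subseteq\calF$, we write $\chi(\calA)$ for the chromatic number of the overlap graph of $\calA$.
The first lemma lets us work inside a single set.

\begin{lemma}
\label{lem:local}
Every non-empty\/ $\calA\subseteq\calF$ satisfies
\[\chi(\calA)\leq d\cdot\max_{m\in\calA}\chi(\{v\in\calA\colon v\subseteq m\}).\]
\end{lemma}

\begin{proof}
The maximal members of $\calA$ form an antichain $\calM$.
By narrowness, every non-empty subfamily of $\calM$ has a member that intersects at most $d-1$ others.
Hence $\calM$ can be partitioned greedily into $d$ classes of pairwise disjoint sets.
Assign each member of $\calA$ to a member of $\calM$ containing it.
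Sets assigned to different members of one class are disjoint, so one palette suffices for each class.
\end{proof}

A subfamily $\calU\subseteq\calA$ is an \emph{up-set} of $\calA$ if every member of $\calA$ that contains a member of $\calU$ belongs to $\calU$.
The next lemma is a standard uncrossing of antichains (compare \cite{GK76}).

\begin{lemma}
\label{lem:supermodular}
Any two up-sets\/ $\calU$ and\/ $\calV$ of a family satisfy
\[\width(\calU)+\width(\calV)\leq\width(\calU\cup\calV)+\width(\calU\cap\calV).\]
\end{lemma}

\begin{proof}
Take maximum antichains $X\subseteq\calU$ and $Y\subseteq\calV$.
Let $Z_1$ consist of the minimal members of $X\cup Y$, and let $Z_2=((X\cup Y)\setminus Z_1)\cup(X\cap Y)$.
There is no chain of size $3$ in $X\cup Y$, and a member of $X\cap Y$ is comparable to no other member of $X\cup Y$.
Thus $Z_1$ and $Z_2$ are antichains with $|Z_1|+|Z_2|=|X|+|Y|$.
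Every member of $Z_2$ contains a member of $X$ and a member of $Y$, so $Z_2\subseteq\calU\cap\calV$.
\end{proof}

Narrowness provides one set whose intersecting sets have small width.
We now show that this holds on average over any large antichain.

\begin{lemma}
\label{lem:average}
If\/ $\calA\subseteq\calF$ and\/ $\calM\subseteq\calA$ is an antichain, then
\[\sum_{m\in\calM}\width(\calA[m])\leq 2d\cdot\width(\calA).\]
\end{lemma}

\begin{proof}
The member $v$ in the definition of narrowness can be chosen minimal, because every set that intersects a subset of $v$ intersects $v$.
Removing such members one at a time and reversing the order, we enumerate $\calA$ as $v_1,\ldots,v_r$ so that each $\calA_i=\{v_1,\ldots,v_i\}$ is an up-set of $\calA$ with $\width(\calA_i[v_i])\leq d$.
Let $\calA_0=\emptyset$.
Call $v_i$ \emph{special} if $\width(\calA_i)>\width(\calA_{i-1})$.
There are exactly $\width(\calA)$ special sets.

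Fix $m=v_h\in\calM$.
As $i$ runs from $h$ to $r$, the value $\width(\calA_i[m])$ starts at $d$ or less and grows by at most $1$ in each step.
Suppose it grows in the step from $i-1$ to $i$.
Then $v_i$ intersects $m$, so the up-sets $\calA_i[m]$ and $\calA_{i-1}$ have union $\calA_i$ and intersection $\calA_{i-1}[m]$.
By Lemma \ref{lem:supermodular}, $v_i$ is special.
Therefore $\width(\calA[m])$ is at most $d$ plus the number of special sets that come after $m$ and intersect it.

Since $\calM$ is an antichain, each $v_i$ intersects at most $d$ earlier members of $\calM$.
The sum is thus at most $d|\calM|+d\cdot\width(\calA)\leq 2d\cdot\width(\calA)$.
\end{proof}

From now on, let $D=4d$.

\begin{lemma}
\label{lem:layers}
There is a function\/ $t\colon\calF\to\{0,\ldots,\lfloor\log n\rfloor\}$ such that
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{item:L1} if\/ $u\supseteq v$, then\/ $t(u)\leq t(v)$,
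\item\label{item:L2} for every\/ $v\in\calF$, the sets\/ $u\in\calF[v]$ with\/ $t(u)\leq t(v)$ form a family of width at most\/ $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\calA=\calF$.
While $\calA\neq\emptyset$, remove from it, as one \emph{layer}, all sets $v$ with $\width(\calA[v])\leq D$.
By Lemma \ref{lem:average}, an antichain of the remaining sets has size less than $\width(\calA)/2$.
Hence there are at most $\lfloor\log n\rfloor+1$ layers.
Number them from $0$ in the order opposite to that of their removal, and let $t(v)$ be the number of the layer containing $v$.
Then \ref{item:L2} holds by construction.
If $u\supseteq v$, then $\calA[v]\subseteq\calA[u]$, so $v$ is removed no later than $u$.
This gives \ref{item:L1}.
\end{proof}

\section{Coloring algorithm for narrow families}
\label{sec:coloring}

In this section, we prove Theorem \ref{thm:main}.
Fix a function $t$ given by Lemma \ref{lem:layers}.
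For an integer $j\geq 0$, the \emph{$j$-epoch} of a set $v\in\calF$ is the number $\lfloor t(v)/2^j\rfloor$.
By \ref{item:L1}, no set contains a set from an earlier $j$-epoch.

Let $\calU\subseteq\calF$.
For each $j$-epoch, consider the \emph{intersection} graph of the members of $\calU$ from that epoch.
Its connected components are called \emph{$j$-pieces} of $\calU$.
An \emph{old neighbor} of a $j$-piece $\calP$ is a member of $\calU$ from an earlier $j$-epoch that overlaps some member of $\calP$.
We say that $\calU$ is \emph{$j$-sparse} if the old neighbors of every $j$-piece of $\calU$ lie in at most $D+1$ of the $j$-pieces of $\calU$.

\begin{lemma}
\label{lem:pieces}
Let\/ $\calU$ be\/ $j$-sparse, and let\/ $\calR\subseteq\calU$.
If\/ $\chi(\calR\cap\calP)\leq c$ for every\/ $j$-piece\/ $\calP$ of\/ $\calU$, then\/ $\chi(\calR)\leq(D+2)c$.
\end{lemma}

\begin{proof}
Take $D+2$ disjoint palettes of $c$ colors.
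Process the pieces in increasing order of epochs, giving each one a palette not used by the pieces that contain its old neighbors.
Sets in different pieces of one epoch are disjoint, so this yields a proper coloring of $\calR$.
\end{proof}

The following lemma is the core of the proof.

\begin{lemma}
\label{lem:refine}
Every\/ $(j+1)$-sparse family\/ $\calU\subseteq\calF$ has a\/ $j$-sparse subfamily\/ $\calU'$ such that
\[\chi(\calU\setminus\calU')\leq 2dD(D+2)(2D+3)\kappa.\]
\end{lemma}

\begin{proof}
We construct $\calU'$ by going through the $j$-epochs in increasing order.
Once an epoch has been processed, the $j$-pieces of $\calU'$ in it are determined.
We call the inclusion-maximal members of $\calU'$ within that epoch \emph{guards}.
A set $v\in\calU$ from the current epoch is put in $\calU'$ if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:a} $v$ overlaps no guard from an earlier $j$-epoch, and
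\item\label{item:b} $v$ overlaps members of at most $D$ of the $j$-pieces of $\calU'$ from earlier $j$-epochs.
\end{enumerate}

First, we show that $\calU'$ is $j$-sparse.
Let $\calP$ be a $j$-piece of $\calU'$ that has old neighbors.
Choose one from the latest possible $j$-epoch, and let $g$ be a guard from that epoch containing it.
Then $g$ intersects a member of $\calP$.
No member of $\calP$ overlaps $g$, by \ref{item:a}, or contains $g$, by \ref{item:L1}.
So every member of $\calP$ that intersects $g$ is contained in $g$.
As the intersection graph of $\calP$ is connected, all members of $\calP$ are contained in $g$.

It follows that every old neighbor $y$ of $\calP$ intersects $g$.
If $y$ is from the same $j$-epoch as $g$, then it lies in the $j$-piece of $g$.
Otherwise, it is from an earlier one, so $y\not\subseteq g$.
Also $g\not\subseteq y$, since $y$ overlaps a subset of $g$.
Hence $y$ overlaps $g$.
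By \ref{item:b} applied to $g$, such sets $y$ lie in at most $D$ pieces.
Together with the piece of $g$, this makes at most $D+1$ pieces, as required.

Now, we color $\calR=\calU\setminus\calU'$.
Fix a $(j+1)$-piece $\calP$ of $\calU$ and a set $m\in\calR\cap\calP$, and let $e$ be the $j$-epoch of $m$.
Let $\calS$ consist of the members of $\calR\cap\calP$ from the $j$-epoch $e$ that are contained in $m$.
We claim that
\begin{equation}
\label{eq:S}
\chi(\calS)\leq D(2D+3)\kappa.\tag{$*$}
\end{equation}
This suffices.
Indeed, $\calP$ meets at most two $j$-epochs, and Lemma \ref{lem:local} applied to each of them gives $\chi(\calR\cap\calP)\leq 2dD(2D+3)\kappa$.
Lemma \ref{lem:pieces} then gives the bound on $\chi(\calR)$.

To prove \eqref{eq:S}, let $\calN$ consist of the members of $\calU'$ from $j$-epochs earlier than $e$ that overlap some member of $\calS$.
Every $x\in\calN$ intersects $m$ and satisfies $t(x)<t(m)$.
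By \ref{item:L2} and Dilworth's theorem, we can partition $\calN$ into at most $D$ chains.
Moreover, every member of $\calN$ is from the $j$-epoch $e-1$ or is an old neighbor of the $(j+1)$-piece $\calP$ of $\calU$.
Since $\calU$ is $(j+1)$-sparse, $\calN$ meets at most $1+2(D+1)=2D+3$ of the $j$-epochs.
For each chain and each $j$-epoch that it meets, call the largest member of the chain from that epoch a \emph{marker}.
There are at most $D(2D+3)$ markers, so \eqref{eq:S} will follow once we show that every $v\in\calS$ overlaps a marker.

If $v$ violates \ref{item:a}, then it overlaps a guard that belongs to $\calN$.
This guard is maximal among the members of $\calU'$ from its epoch, so it is a marker.

If $v$ violates \ref{item:b}, then it overlaps $D+1$ members of $\calN$ from different $j$-pieces of $\calU'$.
Two of them, say $x\supset y$, lie in the same chain.
They intersect and belong to different pieces, so their $j$-epochs differ, and that of $x$ is the earlier one, by \ref{item:L1}.
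Let $z$ be the marker of this chain from the epoch of $y$.
Again by \ref{item:L1}, we have $x\supset z\supseteq y$.
The set $v$ intersects $z$ because it intersects $y$, it does not contain $z$ because it does not contain $y$, and it is not contained in $z$ because it is not contained in $x$.
Thus $v$ overlaps $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=\lceil\log(\lfloor\log n\rfloor+1)\rceil$.
All members of $\calF$ have $L$-epoch $0$, so $\calF$ is $L$-sparse.
Repeated application of Lemma \ref{lem:refine} yields families $\calF=\calU_L\supseteq\cdots\supseteq\calU_0$, where $\calU_j$ is $j$-sparse and each $\chi(\calU_{j+1}\setminus\calU_j)$ is bounded as in that lemma.

By \ref{item:L2}, the subsets of a set $m$ that lie in the layer of $m$ can be partitioned into at most $D$ chains, and chains are independent in the overlap graph.
By Lemma \ref{lem:local}, every layer has chromatic number at most $dD$.
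Every $0$-piece lies in one layer, so Lemma \ref{lem:pieces} gives $\chi(\calU_0)\leq dD(D+2)$.
Altogether,
\[\chi(\calF)\leq dD(D+2)\bigl(1+2(2D+3)\kappa L\bigr)=O(d^4\kappa\log\log n).\qedhere\]
\end{proof}

\section{Subtree, rectangle and pseudo-disc overlap graphs}
\label{sec:geometry}

To apply Theorem \ref{thm:main}, we need to bound $d$ and $\kappa$.
An antichain of sets with a common point is a clique of the overlap graph.
Hence the sets containing any given point form a family of width at most $\omega$.

\begin{proof}[Proof of Theorem \ref{thm:subtree}]
Root the tree, and call the node of a subtree nearest to the root its \emph{top}.
In a non-empty subfamily $\calA$, choose a subtree $v$ whose top is farthest from the root.
Every member of $\calA[v]$ contains that top, so $\width(\calA[v])\leq\omega$.
Thus the family is $\omega$-narrow, and Theorem \ref{thm:main} gives the first statement.
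The second follows by induction on $\omega$, starting from edgeless graphs, because the neighbors of a vertex induce a subtree overlap graph with clique number at most $\omega-1$.
\end{proof}

We turn to rectangles.
We may assume that no two of them have collinear sides.
To achieve this, list the rectangles so that each precedes those containing it, and expand the $i$th one by $i\varepsilon$ in all directions.
For small $\varepsilon>0$, this preserves the overlap graph.
Let $X(u)$ and $Y(u)$ be the projections of a rectangle $u$ on the horizontal and the vertical axis.
Two rectangles \emph{cross} if they can be named $u$ and $v$ so that $X(v)\subset X(u)$ and $Y(u)\subset Y(v)$.

\begin{lemma}
\label{lem:rectangle-narrow}
A family of rectangles with no crossing pair whose overlap graph has clique number at most\/ $k$ is\/ $20k^2$-narrow.
\end{lemma}

\begin{proof}
Let $\calA$ be a non-empty subfamily, $\calM$ the family of its minimal members, and $Q$ the set of their corners.
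Say that $m\in\calM$ \emph{sees} a point $q\in Q$ \emph{on the right} if there is $u\in\calA[m]$ with $Y(u)\subset Y(m)$ such that $q$ is leftmost among the points of $Q\cap u$ lying strictly to the right of $m$.
Define seeing in the other three directions symmetrically.

Every $u\in\calA[m]$ contains a corner of $m$ or a point seen by $m$.
Indeed, if $u$ contains no corner of $m$, then $X(u)\subset X(m)$ or $Y(u)\subset Y(m)$; by symmetry, assume the latter.
The rectangle $u$ contains some $m'\in\calM$ other than $m$.
As $m'\not\subseteq m$, a corner of $m'$ lies strictly to the left or to the right of $m$.
So $m$ sees a point of $u$ on that side.

Next, we show that a point $q\in Q$ is seen on the right by at most $k$ members of $\calM$.
Among those members, let $m_0$ have the leftmost right side, and let $u$ be the rectangle witnessing that $m_0$ sees $q$.
Let $p$ be the point on the right side of $m_0$ at the height of $q$.
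Suppose that some $m\in\calM$ sees $q$ on the right and does not contain $p$.
Then $Y(m)$ contains the height of $q$, and $X(m)$ lies strictly between the horizontal coordinates of $p$ and $q$.
Hence $X(m)\subset X(u)$, and $m$ intersects $u$.
By the choice of $q$, no corner of $m$ lies in $u$, so $Y(u)\subset Y(m)$.
Then $m$ and $u$ cross, which is a contradiction.
Therefore, all members of the antichain $\calM$ that see $q$ on the right contain $p$, and there are at most $k$ of them.

The same holds in each of the four directions, and $|Q|\leq 4|\calM|$.
Hence some $m\in\calM$ sees at most $16k$ points.
For this $m$, we have $\width(\calA[m])\leq(16k+4)k\leq 20k^2$.
\end{proof}

\begin{lemma}
\label{lem:rectangle-kappa}
Rectangle overlap graphs satisfy\/ $\kappa=O(\omega^3\log\omega)$.
\end{lemma}

\begin{proof}
A rectangle $v$ and each of its neighbors meet one of the four lines spanned by the sides of $v$.
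By symmetry, it is enough to color a family of rectangles that meet a common horizontal line.
In such a family, if $X(u)$ and $X(u')$ overlap, then so do $u$ and $u'$.
Interval overlap graphs satisfy $\chi=O(\omega\log\omega)$ \cite{Dav22}, so we can partition the family into $O(\omega\log\omega)$ classes within which no two horizontal projections overlap.

In one class, write $u<_1u'$ if $X(u)\subset X(u')$ and $u$ reaches higher than $u'$, and write $u<_2u'$ if $X(u)\subset X(u')$ and $u$ reaches lower than $u'$.
These are partial orders whose chains are cliques, so each admits a partition into at most $\omega$ antichains.
Any two overlapping members of the class are comparable in one of the two orders.
The common refinement of the two partitions is thus a proper coloring with at most $\omega^2$ colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rectangle}]
The conditions $X(v)\subset X(u)$ and $Y(u)\subset Y(v)$ define a partial order whose chains are cliques.
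So, as in \cite{AG60}, the rectangles can be partitioned into at most $\omega$ families with no crossing pair.
By Lemmas \ref{lem:rectangle-narrow} and \ref{lem:rectangle-kappa} and Theorem \ref{thm:main}, each of these families can be colored with $O(\omega^8\cdot\omega^3\log\omega\cdot\log\log n)$ colors.
\end{proof}

For pseudo-discs, both parameters are bounded by known results.

\begin{theorem}[Pinchasi \cite{Pin14}]
\label{thm:small}
There is a constant\/ $p$ such that every non-empty finite family of pseudo-discs has a member that intersects at most\/ $p$ pairwise disjoint members of the family.
\end{theorem}

\begin{theorem}[Rok, Walczak \cite{RW19}]
\label{thm:curve}
For every\/ $s\geq 1$, intersection graphs of curves each of which crosses a fixed curve in at least one and at most\/ $s$ points satisfy\/ $\chi=O_{\omega,s}(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
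Let $v$ be the member of a subfamily $\calA$ given by Theorem \ref{thm:small}.
An antichain in $\calA[v]$ has neither $\omega+1$ pairwise intersecting nor $p+1$ pairwise disjoint members.
By Ramsey's theorem, it has size $O_\omega(1)$.
So the family is $O_\omega(1)$-narrow.

Two pseudo-discs overlap exactly when their boundaries cross.
Delete from each boundary a short arc containing no crossing, and apply Theorem \ref{thm:curve} with $s=2$ to the neighbors of a vertex.
This gives $\kappa=O_\omega(1)$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\section{Rectangle overlap graphs with large $K_k$-free chromatic number}
\label{sec:construction}

In this section, we prove Theorem \ref{thm:free}.
Fix $c\geq 1$, and consider the following version of the game from \cite{KW17,PKK13}.
Presenter introduces closed intervals with distinct endpoints, one per round, in increasing order of their left endpoints.
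Algorithm immediately gives each interval one of $c$ colors.
The coloring need not be proper.
Cliques are understood in the overlap graph of the intervals.

\begin{lemma}
\label{lem:strategy}
For every\/ $k\geq 1$, Presenter has a strategy\/ $\Sigma_k$ that can be played inside any given open interval, keeps the clique number at most\/ $k$, and forces a monochromatic\/ $K_k$ in at most\/ $T_k=2^{(c+1)^{k-1}}-1$ rounds.
\end{lemma}

\begin{proof}
The strategy $\Sigma_1$ presents one interval.
Suppose that $\Sigma_k$ is given and that it stops as soon as a monochromatic $K_k$ appears, so that this clique contains the last interval.
For each $i\geq 0$, we describe a strategy $\Gamma_i$ that can be played inside any open interval $J$ and keeps the clique number at most $k+1$.
It either forces a monochromatic $K_{k+1}$, in which case the whole game stops, or \emph{returns} a point $p\in J$ and a set $C$ of $i$ colors such that
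\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:i} $p$ is not an endpoint and lies to the right of all left endpoints,
\item\label{item:ii} the intervals containing $p$ have clique number at most $k$,
\item\label{item:iii} these intervals include a monochromatic $K_k$ in each color of $C$.
\end{enumerate}
These conditions refer only to the intervals presented by this run of $\Gamma_i$.

The strategy $\Gamma_0$ presents nothing.
The strategy $\Gamma_{i+1}$ first runs $\Gamma_i$, which returns some $p$ and $C$.
Call the intervals of this run \emph{outer}.
Choose an open interval $J'\subset J$ that begins at $p$ and contains no endpoint.
All further intervals will lie in $J'$, so they will overlap no outer interval.

Presenter now simulates $\Sigma_k$ in $J'$.
When $\Sigma_k$ calls for an interval $[\ell,r]$, Presenter chooses a \emph{window} $(\ell-\varepsilon,\ell)\subset J'$ that contains no endpoint and lies to the right of all earlier windows.
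Presenter runs $\Gamma_i$ in the window, and this \emph{inner} run returns some $p'$ and $C'$.

If $C'\neq C$, then $\Gamma_{i+1}$ returns $p'$ and $i+1$ colors from $C\cup C'$.
If $C'=C$, then Presenter introduces the \emph{main} interval $[p',r]$ in place of $[\ell,r]$.
It overlaps exactly those intervals of the current inner run that contain $p'$.
So if it gets a color from $C$, then it completes a monochromatic $K_{k+1}$.
Otherwise, its color is passed to $\Sigma_k$, and the simulation continues.
The endpoints of the main intervals are ordered in the same way as those requested by $\Sigma_k$.
Hence, if the simulation ends, then the main intervals contain a monochromatic $K_k$ with a color $a\notin C$.
All members of this clique contain the last requested left endpoint $\ell$, and $\Gamma_{i+1}$ returns $\ell$ and $C\cup\{a\}$.

In both cases, \ref{item:i} and \ref{item:iii} are clear.
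The intervals containing the returned point form at most three groups: outer ones, main ones, and those of the current inner run.
Each group has clique number at most $k$, and intervals from different groups are nested, so \ref{item:ii} holds.
An interval of an inner run overlaps nothing outside that run except possibly the main interval presented right after the run.
By \ref{item:ii} for the inner run, the clique number stays at most $k+1$.

If $g_i$ is the maximum number of rounds of $\Gamma_i$, then $g_0=0$ and $g_{i+1}\leq g_i+T_k(g_i+1)$, so $g_i+1\leq(T_k+1)^i$.
The strategy $\Gamma_{c+1}$ cannot return $c+1$ colors, so it forces a monochromatic $K_{k+1}$.
It takes at most $(T_k+1)^{c+1}-1=T_{k+1}$ rounds, and we let it be $\Sigma_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We turn $\Sigma_k$ into a family of rectangles as in \cite{KW17,PKK13}.
Consider all sequences $\sigma$ of Algorithm's answers after which $\Sigma_k$ presents a further interval $I_\sigma$.
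They form a rooted tree under the prefix order.
Choose closed intervals $Y_\sigma$ so that those of the children of $\sigma$ are pairwise disjoint and lie in the interior of $Y_\sigma$.
Two rectangles $I_\sigma\times Y_\sigma$ and $I_\tau\times Y_\tau$ are disjoint unless one sequence, say $\sigma$, is a prefix of the other.
In that case, $I_\tau$ begins to the right of the left endpoint of $I_\sigma$, so the rectangles overlap if and only if $I_\sigma$ and $I_\tau$ do.
Thus every clique comes from a single play, and $\omega=k$.

A coloring of the rectangles with $c$ colors defines a strategy of Algorithm: answer $I_\sigma$ with the color of $I_\sigma\times Y_\sigma$.
By Lemma \ref{lem:strategy}, the resulting play contains a monochromatic $K_k$.
Hence $\chi_k>c$.
Finally, $n\leq(c+1)^{T_k}$, so $\log\log n=O_k(c^{k-1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG60}
E.~Asplund and B.~Gr\"unbaum, On a coloring problem, \emph{Math.\ Scand.} 8, 181--188, 1960.

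\bibitem{Bea76}
D.~R. Bean, Effective coloration, \emph{J.~Symbolic Logic} 41, 469--480, 1976.

\bibitem{Dav22}
J.~Davies, Improved bounds for colouring circle graphs, \emph{Proc.\ Amer.\ Math.\ Soc.} 150, 5121--5135, 2022.

\bibitem{DM21}
J.~Davies and R.~McCarty, Circle graphs are quadratically $\chi$-bounded, \emph{Bull.\ London Math.\ Soc.} 53, 673--679, 2021.

\bibitem{GK76}
C.~Greene and D.~J. Kleitman, The structure of Sperner $k$-families, \emph{J.~Combin.\ Theory Ser.~A} 20, 41--68, 1976.

\bibitem{Gya85}
A.~Gy\'arf\'as, On the chromatic number of multiple interval graphs and overlap graphs, \emph{Discrete Math.} 55, 161--166, 1985. Corrigendum: 62, 333, 1986.

\bibitem{KPW15}
T.~Krawczyk, A.~Pawlik, and B.~Walczak, Coloring triangle-free rectangle overlap graphs with $O(\log\log n)$ colors, \emph{Discrete Comput.\ Geom.} 53, 199--220, 2015.

\bibitem{KW17}
T.~Krawczyk and B.~Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, \emph{Combinatorica} 37, 1139--1179, 2017. arXiv:1402.2437.

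\bibitem{PKK13}
A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T. Trotter, and B.~Walczak, Triangle-free geometric intersection graphs with large chromatic number, \emph{Discrete Comput.\ Geom.} 50, 714--726, 2013.

\bibitem{Pin14}
R.~Pinchasi, A finite family of pseudodiscs must include a ``small'' pseudodisc, \emph{SIAM J.~Discrete Math.} 28, 1930--1934, 2014.

\bibitem{RW19}
A.~Rok and B.~Walczak, Coloring curves that cross a fixed curve, \emph{Discrete Comput.\ Geom.} 61, 830--851, 2019.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan, A data structure for dynamic trees, \emph{J.~Comput.\ System Sci.} 26, 362--391, 1983.

\bibitem{Wal20}
B.~Walczak, Coloring triangle-free L-graphs with $O(\log\log n)$ colors, arXiv:2002.10755, 2020.

\bibitem{YB12}
Y.~Ye and A.~Borodin, Elimination graphs, \emph{ACM Trans.\ Algorithms} 8, article 14, 2012.

\end{thebibliography}

\end{document}
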